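\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[Hall and Sylow subloops]{Hall and Sylow subloops of\\ finite automorphic loops}
\author{Claude}
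\date{Autonomous unpublished manuscript}


\begin{abstract}
A loop is automorphic if its inner mappings are automorphisms. We prove that Hall's theorem, with existence, conjugacy and containment, holds for all finite solvable automorphic loops. This answers a question of Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y. We also prove Sylow's theorem at the prime $2$ for all finite automorphic loops, and at every prime for those whose composition factors are groups, which include those of odd order. The proofs start from the action of a minimal normal subloop on its cosets, which we describe by regular subgroups of a holomorph.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication and an identity element $1$ such that the translations
\[\begin{cases}
L_x:Q\longrightarrow Q;\hspace{1em}L_x(y)=xy\\
R_x:Q\longrightarrow Q;\hspace{1em}R_x(y)=yx
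\end{cases}\]
are bijective for all $x\in Q$. They generate the \emph{multiplication group} $\Mlt(Q)$, in which the stabilizer of $1$ is the group $\Inn(Q)$ of \emph{inner mappings}. For a group $\Gamma$, the translations form the left and right regular representations $\lambda(\Gamma)$ and $\rho(\Gamma)$, so that $\Mlt(\Gamma)$ lies in the \emph{holomorph}
\[ \Hol(\Gamma)=\lambda(\Gamma)\rtimes\Aut(\Gamma)=\rho(\Gamma)\rtimes\Aut(\Gamma).\]
A loop $Q$ is called \emph{automorphic} if it shares with groups the property that
\[ \Inn(Q)\leq\Aut(Q).\]
These loops were introduced by Bruck and Paige \cite{BP} in 1956. Besides groups, they include all commutative Moufang loops.

Let $Q$ be a finite loop and let $\pi$ be a set of primes. A \emph{$\pi$-subloop} is a subloop whose order has all of its prime divisors in $\pi$. It is a \emph{Hall $\pi$-subloop} if its order is the $\pi$-part of $|Q|$, and for $\pi=\{p\}$ it is then called a \emph{Sylow $p$-subloop}. Two subloops are \emph{conjugate} if an inner mapping sends one onto the other. As for groups, we say that $Q$ \emph{satisfies $D_\pi$} if
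\begin{equation}\label{Dpi}
\begin{array}{c}
\mbox{$Q$ has a Hall $\pi$-subloop $S$ such that every}\\
\mbox{$\pi$-subloop of $Q$ is conjugate to a subloop of $S$.}
\end{array}
\end{equation}
In other words, Hall $\pi$-subloops exist, any two are conjugate, and each $\pi$-subloop lies in one of them. The loop $Q$ is \emph{solvable} if it has a subnormal series whose factors are abelian groups.

Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite[Section 10]{KKPV} asked whether the theorems of Sylow and Hall extend to automorphic loops.

\begin{problem}\label{problem}Let $Q$ be a finite automorphic loop.
\begin{enumerate}[(1)]
\item Does $Q$ have a Sylow $p$-subloop for every prime $p$?
\item If $Q$ is solvable, does it have a Hall $\pi$-subloop for every set $\pi$ of primes?
\end{enumerate}
\end{problem}

For commutative $Q$, where the question also appears in \cite{GKN}, Greer \cite{Greer} proved that these subloops exist, building on the decomposition theorem in \cite{JKV}. For $Q$ of odd order, solvability and the theorems of Lagrange and Cauchy were proved in \cite{KKPV}, by attaching a Bruck loop to $Q$ and applying the work of Glauberman \cite{Glauberman}. That method does not produce Sylow subloops, because a subloop of the Bruck loop need not be a subloop of $Q$. To our knowledge, both parts of Problem~\ref{problem} have remained open even for loops of odd order. Note that Sylow subloops can fail to exist in finite Moufang loops \cite{GZ}.

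For part (2), in Section~\ref{coprime sec}, we obtain a complete answer:

\begin{thm}\label{thm Hall}A finite solvable automorphic loop satisfies $D_\pi$ for every set $\pi$ of primes. In particular, so does every automorphic loop of odd order.
\end{thm}

For part (1), in Sections~\ref{coprime sec} and~\ref{two sec}, we obtain:

\begin{thm}\label{thm Sylow}A finite automorphic loop $Q$ satisfies $D_{\{p\}}$ in each of the cases:
\begin{enumerate}[(a)]
\item $p$ is any prime and the composition factors of $Q$ are groups;
\item $p=2$ and $Q$ is arbitrary.
\end{enumerate}
\end{thm}

Theorems~\ref{thm Hall} and~\ref{thm Sylow}(a) come from the following reduction to groups. Here $\Rad(Q)$ denotes the largest solvable normal subloop of $Q$.

\begin{thm}\label{thm reduction}Let $Q$ be a finite automorphic loop whose composition factors are groups. Then:
\begin{enumerate}[(a)]
\item The quotient $Q/\Rad(Q)$ is a group.
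\item The loop $Q$ satisfies $D_\pi$ if and only if this group does.
\item A normal subloop of $Q$ whose order is coprime to its index has a complement, and any two complements are conjugate.
\end{enumerate}
\end{thm}

A \emph{complement} to a normal subloop means a subloop that meets each of its cosets exactly once. Thus (c) is the analogue of the Schur--Zassenhaus theorem.

There are other notions of solvability for loops, and in general they do not agree; see \cite{SV}. An \emph{abelian extension} of an abelian group $A$ by a loop $F$ is a loop on $A\times F$ with multiplication
\[ (u,x)(v,y)=(\varphi_{x,y}(u)+\psi_{x,y}(v)+\theta_{x,y},\,xy),\]
where $\varphi_{x,y},\psi_{x,y}\in\Aut(A)$ and $\theta_{x,y}\in A$. By \cite{SV}, a loop is \emph{congruence solvable}, in the sense of universal algebra, precisely when it is an iterated abelian extension. In Section~\ref{abelian sec}, we show that the distinction disappears in our setting:

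\begin{thm}\label{thm solvable}For a finite automorphic loop $Q$, the following are equivalent:
\begin{enumerate}[(1)]
\item $Q$ is solvable;
\item $Q$ is congruence solvable;
\item $\Mlt(Q)$ is a solvable group.
\end{enumerate}
\end{thm}

The two maps in Lemma~\ref{fh lem} are adapted from the work of Tsang \cite{Tsang} on Hopf-Galois structures, part of which goes back to Byott \cite{Byott}. There, a regular subgroup of $\Hol(N)$ is studied on a characteristically simple quotient of $N$, abelian or not, and it is compared with both $\lambda(N)$ and $\rho(N)$ through a pair of maps $\ff,\fh$ into $\Aut(N)$. Here $N$ will be a minimal normal subloop of $Q$ which is a group. The translations by $N$ act on every coset of $N$ inside a copy of $\Hol(N)$, and we show that they always act as $\lambda(N)$ and $\rho(N)$. For non-abelian $N$ this yields a homomorphism from $Q$ to $\Aut(N)$. For abelian $N$ it makes the multiplication affine on the cosets, and complements are then found as fixed points. Theorem~\ref{thm Sylow}(b) needs a separate argument with the inversion map. The proofs of Theorems~\ref{thm Hall} and~\ref{thm reduction} do not use the classification of finite simple groups.

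Let us also say what is not proved. For odd $p$, we answer Problem~\ref{problem}(1) only under the hypothesis in Theorem~\ref{thm Sylow}(a). A counterexample would thus need a nonassociative simple composition factor. Whether such a factor can occur is a separate question, namely \cite[Problem 10.1]{KKPV}, and we do not consider it here. Moreover, Sylow's congruence for the number of Sylow subgroups does not extend to automorphic loops, as the example in Section~\ref{example sec} shows.

\begin{notation}From now on, $Q$ is a finite automorphic loop, and
\[ G=\Mlt(Q),\hspace{1em}H=\Inn(Q).\]
The letter $N$ stands for a normal subloop of $Q$, and $K$ for the kernel of the action of $G$ on $Q/N$. A \emph{coset} always means a coset of $N$. For a group $P$ of permutations of $Q$, we write $P_1$ for the stabilizer of $1$ and $\Fix(P)$ for the set of fixed points. For a subloop $S$ of $Q$, we put
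\[ M(S)=\langle L_a,R_a: a\in S\rangle\leq G.\]
\end{notation}

\section{Preliminaries}

\subsection{Subloops and their translations}

The following facts about finite loops are standard (see \cite{Bruck}) and will be used freely.
\begin{enumerate}[$\bullet$]
\item A non-empty subset closed under multiplication is a subloop.
\item The normal subloops of $Q$ are the $H$-invariant subloops. They are also the blocks of $G$ that contain $1$.
\item The cosets $xN=Nx$ form a system of blocks, and $G/K=\Mlt(Q/N)$.
\item Each inner mapping of a subloop or quotient of $Q$ is induced by an element of $H$.
\end{enumerate}
The composition factors of $Q$ are groups if and only if $Q$ has a subnormal series whose factors are groups. This property passes to quotients. By intersecting the series with a subloop $S$, we see that it passes to $S$ as well, and that $|S|$ then divides $|Q|$.

We shall quote five results about automorphic loops.

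\begin{prop}\label{known prop}The finite automorphic loop $Q$ has the following properties.
\begin{enumerate}[(a)]
\item Its subloops and quotients are automorphic, and each of its elements generates a cyclic group.
\item The identity $(xy)^{-1}=y^{-1}x^{-1}$ holds.
\item Each minimal normal subloop is a direct product of isomorphic simple loops.
\item If $|Q|$ is odd, then $Q$ is solvable.
\item The order of $Q$ is a power of $2$ if and only if the order of every element is.
\end{enumerate}
\end{prop}
\begin{proof}Part (a) is \cite[Theorems 2.2 and 2.4]{BP}, part (b) is from \cite{JKNV}, parts (c) and (d) are from \cite{KKPV}, and part (e) is from \cite[Sections 2 and 5]{GKN}.
\end{proof}

Since $H\leq\Aut(Q)$, a characteristic subloop of a normal subloop of $Q$ is normal in $Q$. For the same reason, the set $\Fix(P)$ is a subloop for all $P\leq H$, and it is a normal subloop when $P$ is normal in $H$. We also have
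\begin{equation}\label{equivariance}
\varphi L_x\varphi^{-1}=L_{\varphi(x)}\mbox{ and }\varphi R_x\varphi^{-1}=R_{\varphi(x)}\mbox{ for all }\varphi\in H,\ x\in Q.
\end{equation}
This familiar observation has the following consequence.

\begin{lem}\label{central lem}Let $S$ be a subloop of $Q$ and let $\gamma\in G$.
\begin{enumerate}[(a)]
\item If $\gamma(S)=S$, then $\gamma$ normalizes $M(S)$.
\item If $\gamma$ fixes $S$ pointwise, then $\gamma$ centralizes $M(S)$.
\end{enumerate}
In particular, $M(N)$ is a normal subgroup of $K$, and the kernel of its action on $N$ is central in $M(N)$.
\end{lem}
\begin{proof}In (a), we have $\gamma=L_{\gamma(1)}\varphi$, where $\gamma(1)\in S$ and $\varphi\in H$ satisfies $\varphi(S)=S$. In (b), we have $\gamma\in H$. Now apply (\ref{equivariance}).
\end{proof}

\subsection{Loops inside a holomorph}

For a group $\Gamma$ and $\alpha\in\Aut(\Gamma)$, let $[\Gamma,\alpha]$ be the subgroup generated by the elements $\alpha(z)z^{-1}$, or equivalently by the elements $y^{-1}\alpha(y)$. It is normal in $\Gamma$. Let $\conj(x)$ denote the automorphism $y\mapsto xyx^{-1}$.

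The maps $\ff$ and $\fh$ below correspond to those in \cite[Section 2]{Tsang}. A computation of the same kind occurs for two-sided skew braces in \cite{Trappeniers}.

\begin{lem}\label{fh lem}Let $\circ$ be a loop operation on a group $\Gamma$, with the same identity element, whose left and right translations all lie in $\Hol(\Gamma)$. Define the maps $\ff,\fh:\Gamma\longrightarrow\Aut(\Gamma)$ by
\[ x\circ y=x\cdot\ff(x)(y)=\fh(x)(y)\cdot x,\mbox{ so that }\fh(x)=\conj(x)\ff(x).\]
Then $[\Gamma,\ff(x)]$ and $[\Gamma,\fh(w)]$ centralize each other for all $x,w\in\Gamma$.
\end{lem}
\begin{proof}Every $\gamma\in\Hol(\Gamma)$ satisfies $\gamma(xw)=\gamma(x)\gamma(1)^{-1}\gamma(w)$. Put $\alpha=\ff(x)$ and $\beta=\fh(w)$. Taking $\gamma$ to be the right translation by $y$ for $\circ$, we get
\[ xw\cdot\ff(xw)(y)=x\alpha(y)\cdot y^{-1}\cdot\beta(y)w.\]
Hence $y\mapsto\alpha(y)y^{-1}\beta(y)$ is the homomorphism $\conj(w)\ff(xw)$. Evaluating it at $yz$, and then cancelling $\alpha(y)$ on the left and $\beta(z)$ on the right, we find that
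\[ \alpha(z)z^{-1}\cdot y^{-1}\beta(y)=y^{-1}\beta(y)\cdot\alpha(z)z^{-1}\]
for all $y,z\in\Gamma$.
\end{proof}

\subsection{Two theorems about finite groups}

For a prime $r$, let $O_r(\Gamma)$ and $O_{r'}(\Gamma)$ be the largest normal subgroups of a finite group $\Gamma$ whose orders are a power of $r$ and prime to $r$, respectively. The latter contains every subnormal subgroup of order prime to $r$.

\begin{lem}\label{group lem}Let $\Gamma$ be a finite group.
\begin{enumerate}[(a)]
\item Let $A$ be a normal subgroup whose order is coprime to its index. Then $A$ has a complement, all complements are conjugate, and every subgroup of order prime to $|A|$ lies in a complement.
\item Let $\mathcal{D}$ be a union of conjugacy classes of involutions. If the product of any two elements of $\mathcal{D}$ has $2$-power order, then $\langle\mathcal{D}\rangle$ is a $2$-group.
\end{enumerate}
\end{lem}
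\begin{proof}These are the theorems of Schur--Zassenhaus and Baer--Suzuki; see \cite[Chapters 2 and 3]{Isaacs}. Part (a) relies on the Feit--Thompson theorem unless $A$ or $\Gamma/A$ is known to be solvable.
\end{proof}

\section{The case when $N$ is abelian}\label{abelian sec}

Throughout this section, $N$ is a minimal normal subloop of $Q$ which is an elementary abelian $r$-group. Put $E=O_r(K)$, which is normal in $G$.

\subsection{The action on the cosets}

\begin{lem}\label{regular lem}We have $M(N)\leq E$, and $E$ induces on each coset a regular group isomorphic to $N$. In particular, $E$ is elementary abelian and $E_1$ is the kernel of its action on $N$.
\end{lem}
\begin{proof}The group induced by $M(N)$ on $N$ is abelian, so $M(N)$ is nilpotent by Lemma~\ref{central lem}. It is transitive on each coset. The orbits of $O_{r'}(M(N))$ on a coset therefore have a common length dividing $|N|$, and this length must be $1$. Thus $M(N)$ is an $r$-group. It is normal in $K$, and so it lies in $E$.

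The $r$-group $E_1$ is normal in $H$ and acts on the $r$-group $N$ by automorphisms. Hence $\Fix(E_1)\cap N$ is a non-trivial normal subloop of $Q$, and it equals $N$ by minimality. It follows that $E=M(N)E_1$ induces $\lambda(N)$ on $N$. The claim for the other cosets follows by conjugation in $G$.
\end{proof}

For a coset $X$, let $V_X$ be the group induced by $E$ on $X$, and let $e_X\in V_X$ be the restriction of $e\in E$. We write $V_X$ additively, and $x+u$ denotes the image of $x\in X$ under $u\in V_X$. In this way $X$ is an affine space over $\bF_r$. Since $E$ is normal in $G$, every $\gamma\in G$ is affine on $X$:
\begin{equation}\label{affine}
\gamma(x+u)=\gamma(x)+\gamma_*(u),\mbox{ where }\gamma_*(e_X)=(\gamma e\gamma^{-1})_{\gamma(X)}.
\end{equation}
The isomorphisms $\gamma_*:V_X\longrightarrow V_{\gamma(X)}$ respect composition. They depend only on the class of $\gamma$ in $G/E$, because $E$ is abelian.

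\begin{lem}\label{identities lem}For all $a,b\in N$, the following hold in $G$:
\begin{equation}\label{identities}
L_{ab}=L_aL_b,\hspace{1em}R_{ab}=R_bR_a,\hspace{1em}L_aR_b=R_bL_a.
\end{equation}
\end{lem}
\begin{proof}Let $y$ lie in the coset $Y$. Since $a=1+(L_a)_N$, we get from (\ref{affine}) that
\[ y+(L_a)_Y=ay=R_y(a)=y+(R_y)_*((L_a)_N).\]
The map $a\mapsto(L_a)_N$ is a homomorphism, hence so is $a\mapsto(L_a)_Y$ for every $Y$. This gives the first identity. The second is proved symmetrically, and the third holds because $E$ is abelian.
\end{proof}

\subsection{The multiplication is affine}

\begin{prop}\label{affine prop}The classes of $L_x$ and $R_x$ in $G/E$ depend only on the coset of $x$. Consequently:
\begin{enumerate}[(a)]
\item For all cosets $X,Y$ and all $x\in X$, $y\in Y$, $u\in V_X$, $v\in V_Y$, we have
\begin{equation}\label{product}
(x+u)(y+v)=xy+(R_y)_*(u)+(L_x)_*(v).
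\end{equation}
\item The group $K/E$ is central in $G/E$ and has order prime to $r$.
\end{enumerate}
\end{prop}
\begin{proof}By Lemma~\ref{regular lem}, the subgroup $E_1$ is normal in $K$. The elements of $K$ that act trivially by conjugation on both $E_1$ and $E/E_1$ thus form a normal subgroup $K^\ast$ of $K$. An element of $K^\ast$ of order prime to $r$ centralizes $E$. On each coset $X$ it then lies in $V_X$, since a regular abelian group is its own centralizer, and so it is trivial. Hence $K^\ast$ is an $r$-group, and $K^\ast\leq E$.

Now let $x,x'\in X$ and put $k=L_x^{-1}L_{x'}\in K$. We show that $k\in K^\ast$. For $a,b\in N$, it follows from (\ref{identities}) that
\begin{equation}\label{intertwine}
L_xR_b(a)=R_{ab}(x)=R_bR_a(x)=R_bL_x(a).
\end{equation}
So $(L_x)_*$ sends $(R_b)_N$ to $(R_b)_X$, and the same is true of $(L_{x'})_*$. This means that $k$ acts trivially on $V_N=E/E_1$.

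Next, let $e\in E_1$, and let $y$ lie in a coset $Y$. As $e$ is an automorphism of $Q$, two applications of (\ref{affine}) give
\begin{align*}
xy+e_{XY}=(x+e_X)\,e(y)&=x\,(y+e_Y)+(R_{e(y)})_*(e_X)\\
&=xy+(L_x)_*(e_Y)+(R_{e(y)})_*(e_X).
\end{align*}
Therefore $(L_x)_*(e_Y)=e_{XY}-(R_{e(y)})_*(e_X)$ does not depend on the choice of $x\in X$. Since $Y$ is arbitrary, we get $L_xeL_x^{-1}=L_{x'}eL_{x'}^{-1}$, and so $k$ centralizes $E_1$. Thus $k\in E$. The argument for the right translations is symmetric.

Part (a) now follows from (\ref{affine}), because $(R_{y+v})_*=(R_y)_*$. For (b), note that $K=EK_1$. If $\varphi\in K_1$, then $\varphi(x)$ and $x$ lie in the same coset, so $\varphi$ commutes with all $L_x$ and $R_x$ modulo $E$ by (\ref{equivariance}). Hence $K/E$ is central. Its order is prime to $r$ because it is abelian and $E=O_r(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm solvable}$]It is clear that (2) implies (1). Vesanen \cite{Vesanen} proved that (3) implies (1) for all finite loops. Suppose that $Q$ is solvable and non-trivial. By Proposition~\ref{known prop}(c), any minimal normal subloop $N$ is an elementary abelian group. Choose a base point in each coset, taking $1$ in $N$, and identify each $V_X$ with $N$. Then (\ref{product}) exhibits $Q$ as an abelian extension of $N$ by $Q/N$. Also, the kernel $K$ of $G\longrightarrow\Mlt(Q/N)$ is solvable by Proposition~\ref{affine prop}(b). Both (2) and (3) follow by induction on $|Q|$.
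\end{proof}

\section{The case when $N$ is non-abelian}\label{nonabelian sec}

Throughout this section, $N$ is a normal subloop of $Q$ which is a direct product of non-abelian simple groups.

\begin{lem}\label{socle lem}The group $M(N)$ acts faithfully on $N$ and is normal in $G$. The identities $(\ref{identities})$ hold for all $a,b\in N$.
\end{lem}
\begin{proof}For a coset $X$, let $K^X$ be the group induced by $K$ on $X$. Since $K=M(N)K_1$ and $K_1\leq\Aut(Q)$, we have
\[ \lambda(N)\times\rho(N)\leq K^N\leq\Hol(N).\]
The subgroup $\lambda(N)\times\rho(N)$ is normal, is a product of non-abelian simple groups, and has trivial centralizer. So it is the socle of $K^N$. Conjugation in $G$ shows that $K^X\simeq K^N$. Thus, for every $X$, the socle of $K^X$ has order $|N|^2$ and trivial centralizer, and $K^X$ has no non-trivial abelian normal subgroup.

By Lemma~\ref{central lem}, the kernel of $M(N)$ on $N$ is an abelian normal subgroup of $K$. It therefore acts trivially on every coset, and $M(N)$ is faithful on $N$. The identities (\ref{identities}) hold on the group $N$, so they hold in $G$.

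It follows that the sets
\[ L(N)=\{L_a:a\in N\}\mbox{ and }R(N)=\{R_a:a\in N\}\]
are commuting subgroups isomorphic to $N$, each of them regular on every coset $X$. As $N$ has trivial center, the image of $M(N)$ in $K^X$ is isomorphic to $N\times N$. This image is normal, so it lies in the socle of $K^X$, and equals it by comparing orders. The centralizer of $M(N)$ in $K$ is then trivial on every coset. We conclude that $M(N)$ is the socle of $K$, and so it is normal in $G$.
\end{proof}

\begin{prop}\label{conj prop}There is a homomorphism $\fh:Q\longrightarrow\Aut(N)$ of loops which is injective on $N$.
\end{prop}
\begin{proof}Let $x\in Q$ and $b\in N$. By Lemma~\ref{socle lem}, the element $L_x^{-1}R_bL_x$ lies in $M(N)$. It agrees with $R_b$ on $N$ by the calculation (\ref{intertwine}), which only used (\ref{identities}). By faithfulness it equals $R_b$, that is,
\begin{equation}\label{nuclear}
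x(yb)=(xy)b\mbox{ for all }x,y\in Q\mbox{ and }b\in N.
\end{equation}
Hence $L_x$ normalizes the centralizer $L(N)$ of $R(N)$ in $M(N)$, and we may define $\fh(x)\in\Aut(N)$ by
\[ L_xL_a=L_{\fh(x)(a)}L_x\mbox{ for all }a\in N.\]
Evaluating at $1$ gives $xa=\fh(x)(a)x$. In particular $\fh(x)=\conj(x)$ for $x\in N$, so $\fh$ is injective on $N$. Finally, put $c=\fh(x)\fh(y)(a)$. Then $L_xL_yL_a=L_cL_xL_y$, and evaluating at $1$ gives $x(ya)=c(xy)$. By (\ref{nuclear}), this says that $c=\fh(xy)(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm reduction}$(a)]We may assume that $\Rad(Q)=1$. By Proposition~\ref{known prop}(c), each of the minimal normal subloops $N_1,\dots,N_m$ of $Q$ is then a direct product of non-abelian simple groups. Proposition~\ref{conj prop} gives a homomorphism
\[ Q\longrightarrow\Aut(N_1)\times\cdots\times\Aut(N_m).\]
Its kernel contains no $N_i$ and so is trivial. Thus $Q$ embeds into a group.
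\end{proof}

\section{The case when $N$ has coprime index}\label{coprime sec}

Throughout this section, the composition factors of $Q$ are assumed to be groups. The main step towards Theorem~\ref{thm reduction} is:

\begin{prop}\label{SZ prop}Suppose that $N$ is an elementary abelian $r$-group and that $r$ does not divide $|Q/N|$. Then $N$ has a complement in $Q$, and any two complements are conjugate.
\end{prop}

In this situation, a subloop $S$ of order prime to $r$ meets $N$ trivially, because $S\cap N$ is normal in $S$. So the complements are just the subloops of order $|Q/N|$. In the next three subsections, we suppose that $(Q,N)$ is a counterexample with $|Q|$ minimal, and we put $F=Q/N$. Clearly $N\neq1$ and $F\neq1$.

\subsection{First reductions}

\begin{lem}\label{reduction lem}The normal subloop $N$ is minimal, and $Q$ has no non-trivial normal subloop of order prime to $r$.
\end{lem}
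\begin{proof}Suppose that $N_0$ is normal in $Q$ with $1<N_0<N$. By minimality, $N/N_0$ has a complement $U/N_0$ in $Q/N_0$, which is unique up to conjugacy. Every complement to $N$ in $Q$ is then conjugate to a complement to $N_0$ in $U$. Conversely, each of the latter is a complement to $N$ in $Q$. Since $U\neq Q$, they exist and are conjugate, a contradiction.

Suppose that $B\neq1$ is a normal subloop of order prime to $r$. If $S$ is a complement to $N$, then the subloop $SB$ has order prime to $r$, whence $SB=S$. The complements to $N$ in $Q$ are therefore the preimages of the complements to $NB/B$ in $Q/B$. This again contradicts minimality.
\end{proof}

We may now use the notation and results of Section~\ref{abelian sec}. A \emph{section} is a subset of $Q$ that meets every coset exactly once. The sections form an affine space over $\bF_r$ whose space of vectors is
\[ V=\prod_{X\in F}V_X.\]
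By (\ref{affine}), the group $G$ acts affinely on the sections, with linear action on $V$ given by the maps $\gamma_*$. Taking the barycenter of an orbit, we see that
\begin{equation}\label{barycenter}
\mbox{every subgroup of $G$ of order prime to $r$ stabilizes a section.}
\end{equation}

\begin{lem}\label{K=E lem}We have $K=E$.
\end{lem}
\begin{proof}Suppose that $K\neq E$. The group $K_1/E_1\simeq K/E$ has order prime to $r$ by Proposition~\ref{affine prop}(b), so $E_1$ has a complement $Z$ in $K_1$. The subloop
\[ \Fix(Z)\cap N=\Fix(K_1)\cap N\]
is normal in $Q$. If it were $N$, then $K$ would induce a regular group on $N$, hence on every coset, and $K$ would be an $r$-group. So it is trivial. Since $Z$ stabilizes every coset, (\ref{barycenter}) shows that $\Fix(Z)$ meets every coset. Thus $\Fix(Z)$ is a complement to $N$.

Let $S$ be any complement. Then $G=E\,M(S)$ by Proposition~\ref{affine prop}, and so $K=E(K\cap M(S))$. The group $K\cap M(S)$ stabilizes $S$ and all cosets, so it fixes $S$ pointwise and lies in $K_1$. By Lemma~\ref{group lem}(a), it has a subgroup of order $|K/E|$, and this subgroup equals $\varphi Z\varphi^{-1}$ for some $\varphi\in K_1$. Then $S\subset\varphi(\Fix(Z))$, with equality by comparing orders. So $(Q,N)$ is not a counterexample.
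\end{proof}

\subsection{A normal subgroup above $N$}

By Lemma~\ref{K=E lem}, we have $G/E=\Mlt(F)$. Fix a minimal normal subloop $F_0=Q_0/N$ of $F$. By Proposition~\ref{known prop}(c), it is an elementary abelian group or a direct product of non-abelian simple groups. Applying Lemma~\ref{identities lem} or~\ref{socle lem} to $F$ and $F_0$, we obtain
\begin{equation}\label{mod E}
L_{xy}\equiv L_xL_y,\hspace{1em}R_{xy}\equiv R_yR_x,\hspace{1em}L_xR_y\equiv R_yL_x\pmod{E}
\end{equation}
for all $x,y\in Q_0$. The image of $M(Q_0)$ in $G/E$ is thus a quotient of $F_0\times F_0$. It is subnormal by Lemma~\ref{central lem}, applied to $F$, and so
\begin{equation}\label{in Or'}
M(Q_0)E/E\leq O_{r'}(G/E).
\end{equation}

\begin{lem}\label{Q0 lem}The loop $Q_0$ is a group.
\end{lem}
\begin{proof}Let $\Sigma$ be a set of representatives for the cosets in $Q_0$, with $1\in\Sigma$. For $x,y\in\Sigma$, let $x\star y\in\Sigma$ be the representative of the coset of $xy$. Extend $\star$ to $Q_0$ by
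\begin{equation}\label{star}
(x+u)\star(y+v)=x\star y+(R_y)_*(u)+(L_x)_*(v).
\end{equation}
This is a loop operation with identity $1$. For $x,y,z\in\Sigma$, the two ways of bracketing $(x+u)\star(y+v)\star(z+w)$ give $x\star y\star z$ translated by
\begin{align*}
&(R_zR_y)_*(u)+(R_zL_x)_*(v)+(L_{xy})_*(w),\\
&(R_{yz})_*(u)+(L_xR_z)_*(v)+(L_xL_y)_*(w),
\end{align*}
respectively. These agree by (\ref{mod E}), so $\Gamma=(Q_0,\star)$ is a group. It has $N$ as an abelian normal subgroup, with quotient $F_0$. By (\ref{product}), the two products on $Q_0$ agree whenever one factor is in $N$. It suffices to choose $\Sigma$ so that they always agree.

If $N$ has a complement in $Q_0$, then we take it as $\Sigma$, and (\ref{star}) becomes (\ref{product}). Such a complement exists by minimality if $Q_0\neq Q$, and by Proposition~\ref{known prop}(a) if $F$ has prime order. So we may assume that $Q_0=Q$ and that $F$ is a non-abelian simple group.

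Now $G/E\simeq F\times F$ has order prime to $r$, and $E$ has a complement $P$ in $G$. By (\ref{barycenter}), there is a section $\Sigma$ stabilized by $P$. After conjugating by an element of $E$, we may assume that $1\in\Sigma$. We claim that $G\leq\Hol(\Gamma)$ for this choice. Indeed, $G$ is generated by the following three kinds of elements.
\begin{enumerate}[$\bullet$]
\item The elements of $P$ congruent to $L_x$ or $R_x$ modulo $E$, for $x\in\Sigma$. By (\ref{affine}) and (\ref{star}), these are the left and right translations by $x$ in $\Gamma$.
\item The elements $L_a$ for $a\in N$, which are left translations in $\Gamma$.
\item The elements $e\in E_1$. These are automorphisms of $Q$, which by (\ref{product}) means that they satisfy the crossed homomorphism relation
\[ e_{XY}=(R_y)_*(e_X)+(L_x)_*(e_Y)\mbox{ for all }x\in X,\ y\in Y.\]
By (\ref{star}), the same relation says that $e\in\Aut(\Gamma)$.
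\end{enumerate}

We may therefore apply Lemma~\ref{fh lem}, with the multiplication of $Q$ as $\circ$. Both operations induce the same product on $F$. Hence $\ff(x)$ induces the identity on $F$, and $\fh(w)$ induces conjugation by $wN$. Taking $w\notin N$ and using the simplicity of $F$, we get
\[ [\Gamma,\ff(x)]\leq N\mbox{ and }[\Gamma,\fh(w)]N=\Gamma.\]
By Lemma~\ref{fh lem}, the subgroup $[\Gamma,\ff(x)]$ is then central in $\Gamma$. So the map $z\mapsto\ff(x)(z)z^{-1}$, computed in $\Gamma$, is a homomorphism from $\Gamma$ to $N$. It is trivial on $N$, since $xa=x\star a$ for $a\in N$, and hence trivial on $\Gamma$, since $r$ does not divide $|F|$. Thus $\ff(x)$ is the identity for all $x$, and the two products coincide.
\end{proof}

\subsection{The invariant section}

Let $S_0$ be any complement to $N$ in the group $Q_0$. The centralizer of $S_0$ in $N$ equals $N\cap Z(Q_0)$, which is normal in $Q$. If it were $N$, then $S_0=O_{r'}(Q_0)$ would be normal in $Q$, contrary to Lemma~\ref{reduction lem}. By the minimality of $N$, we deduce that
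\begin{equation}\label{fpf}
\mbox{$S_0$ centralizes no element of $N$ other than $1$.}
\end{equation}
The next lemma spreads this property from $N$ to all of its cosets.

\begin{lem}\label{fpf lem}The complement $S_0$ has the following properties.
\begin{enumerate}[(a)]
\item The group $M(S_0)$ fixes no non-zero vector in $V$.
\item No element of $E$ other than $1$ fixes $S_0$ pointwise.
\item The order of $M(S_0)$ is prime to $r$.
\end{enumerate}
\end{lem}
\begin{proof}Let $b\in S_0$ and $n\in N$. The commutator $c=R_bL_nR_b^{-1}L_n^{-1}$ lies in $E$, and it fixes $Q_0$ pointwise by Lemma~\ref{Q0 lem}. So it commutes with $R_b$ by Lemma~\ref{central lem}(b), and
\[ R_b^jL_nR_b^{-j}=c^jL_n\mbox{ for all }j\geq1.\]
For $j=|F_0|$, we have $R_b^j\in E$ by (\ref{mod E}), and so $c^j=1$ because $E$ is abelian. As $j$ is prime to $r$, we get $c=1$. Thus $R_b$ commutes with $L_n$.

For $a\in S_0$, the inner mapping $R_a^{-1}L_a$ sends $n$ to $ana^{-1}$. Combining (\ref{equivariance}) with the previous paragraph, we find that
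\[ \gamma L_n\gamma^{-1}=L_{ana^{-1}}\mbox{ whenever }\gamma=R_b^{-1}L_a\mbox{ with }a,b\in S_0.\]
Fix a coset $X$, and identify $V_X$ with $N$ through $n\mapsto(L_n)_X$. Since $F_0$ is normal in $F$, for each $a\in S_0$ there is $b\in S_0$ with $aX=Xb$. The corresponding $\gamma$ stabilizes $X$, and $\gamma_*$ acts on $V_X$ as conjugation by $a$. By (\ref{fpf}), a vector fixed by $M(S_0)$ has zero component in $V_X$. This proves (a).

An element $e\in E$ that fixes $S_0$ pointwise centralizes $M(S_0)$, by Lemma~\ref{central lem}(b). The vector $(e_X)_{X\in F}$ is then fixed by $M(S_0)$, so (b) follows from (a). The group $M(S_0)\cap E$ stabilizes $S_0$ and all cosets, so it is trivial by (b). Now (c) follows from (\ref{in Or'}).
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{SZ prop}$]By (\ref{barycenter}) and Lemma~\ref{fpf lem}(a),(c), the group $M(S_0)$ stabilizes exactly one section, which we call $\Sigma(S_0)$. Replacing $\Sigma(S_0)\cap Q_0$ by $S_0$ gives another such section, so $S_0\subset\Sigma(S_0)$. We show that $\Sigma(S_0)$ is a subloop.

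Let $W$ be the preimage of $O_{r'}(G/E)$ in $G$. By (\ref{in Or'}) and Lemma~\ref{group lem}(a), there is a complement $P$ to $E$ in $W$ that contains $M(S_0)$. Let $G_0$ be the normalizer of $P$ in $G$. The Frattini argument gives $G=G_0E$. By (\ref{barycenter}), the group $P$ stabilizes a section, and this can only be $\Sigma(S_0)$. Hence $G_0$ stabilizes $\Sigma(S_0)$ as well.

Let $x\in\Sigma(S_0)$ and write $L_x=\gamma e$, where $\gamma\in G_0$ and $e\in E$. For $a\in S_0$, we have
\[ \gamma(e(a))=xa=R_a(x)\in\Sigma(S_0).\]
So $e(a)$ and $a$ are elements of $\Sigma(S_0)$ in the same coset, which forces $e(a)=a$. Lemma~\ref{fpf lem}(b) now gives $e=1$. Thus $L_x$ stabilizes $\Sigma(S_0)$, and $\Sigma(S_0)$ is a complement to $N$.

Finally, let $S$ be any complement to $N$ in $Q$. Then $S\cap Q_0$ is a complement to $N$ in the group $Q_0$. By Lemma~\ref{group lem}(a), after replacing $S$ by a conjugate, we may assume that $S\cap Q_0=S_0$. But then $S$ is a section stabilized by $M(S_0)$, so $S=\Sigma(S_0)$. Hence $(Q,N)$ is not a counterexample.
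\end{proof}

\subsection{Lifting Hall subloops}

We now drop the minimal counterexample. The first lemma does not need the hypothesis on composition factors.

\begin{lem}\label{pi lem}If $N$ is a $\pi$-subloop, then $Q$ satisfies $D_\pi$ if and only if $Q/N$ does.
\end{lem}
\begin{proof}Images and preimages of $\pi$-subloops under $Q\longrightarrow Q/N$ are $\pi$-subloops. A subloop $S$ as in (\ref{Dpi}) must contain $N$. For a subloop $S$ containing $N$, it follows that $S$ is as in (\ref{Dpi}) for $Q$ exactly when $S/N$ is so for $Q/N$.
\end{proof}

\begin{lem}\label{pi' lem}If $N$ is an elementary abelian $r$-group with $r\notin\pi$, then $Q$ satisfies $D_\pi$ if and only if $Q/N$ does.
\end{lem}
\begin{proof}By Proposition~\ref{SZ prop}, every $\pi$-subloop of $Q/N$ is the isomorphic image of a $\pi$-subloop of $Q$. So if $S$ is as in (\ref{Dpi}) for $Q$, then $SN/N$ is so for $Q/N$.

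Conversely, let $T/N$ be as in (\ref{Dpi}) for $Q/N$, and let $S$ be a complement to $N$ in $T$. Then $S$ is a Hall $\pi$-subloop of $Q$. Let $U$ be any $\pi$-subloop of $Q$. Replacing it by a conjugate, we may assume that $U\subset T$. Both $U$ and $S\cap UN$ are complements to $N$ in $UN$, so they are conjugate by Proposition~\ref{SZ prop}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm reduction}$(b),(c)]If $\Rad(Q)\neq1$, then it contains a minimal normal subloop $N$ of $Q$. This is an elementary abelian group by Proposition~\ref{known prop}(c), and $\Rad(Q/N)=\Rad(Q)/N$. Part (b) follows from Lemmas~\ref{pi lem} and~\ref{pi' lem} by induction on $|Q|$.

For (c), let $N$ have order coprime to its index, and let $\pi$ be the set of prime divisors of $|Q/N|$. The group $Q/\Rad(Q)$ satisfies $D_\pi$ by Lemma~\ref{group lem}(a), applied to the image of $N$. Hence so does $Q$, by (b). The order of a subloop of $N$ divides $|N|$, so the Hall $\pi$-subloops of $Q$ are precisely the complements to $N$.
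\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm Hall}$ and~$\ref{thm Sylow}$(a)]Apply Theorem~\ref{thm reduction}(a),(b). The group $Q/\Rad(Q)$ always satisfies $D_{\{p\}}$ by Sylow's theorem, and it is trivial when $Q$ is solvable. Loops of odd order are covered by Proposition~\ref{known prop}(d).
\end{proof}

\section{The case when $p=2$}\label{two sec}

Throughout this section, nothing is assumed about the composition factors of $Q$. We prove Theorem~\ref{thm Sylow}(b) by induction on $|Q|$. In view of Theorem~\ref{thm Hall} and Lemma~\ref{pi lem}, we may suppose that $|Q|$ is even and that $Q$ has no non-trivial normal $2$-subloop.

Let $J$ be the inversion map $x\mapsto x^{-1}$. It centralizes $H$, and it normalizes $G$ because $JL_xJ=R_{x^{-1}}$ by Proposition~\ref{known prop}(b). Put $\widehat{G}=G\langle J\rangle$. The stabilizer $\widehat{G}_1=H\langle J\rangle$ centralizes $J$, so for $x\in Q$ we may define
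\[ J_x=\gamma J\gamma^{-1},\mbox{ where $\gamma\in\widehat{G}$ is any element with }\gamma(1)=x.\]
Then $J_x(x)=x$, and $\gamma J_x\gamma^{-1}=J_{\gamma(x)}$ for all $\gamma\in\widehat{G}$. The fibers of $x\mapsto J_x$ are therefore blocks of $G$. The fiber containing $1$ is a normal subloop whose elements satisfy $x=x^{-1}$. It is a $2$-subloop by Proposition~\ref{known prop}(e), so it is trivial. Hence the $J_x$ are distinct involutions, and
\begin{equation}\label{fix commute}
\mbox{$\gamma\in\widehat{G}$ fixes $x$ if and only if $\gamma$ commutes with $J_x$.}
\end{equation}

The argument for the next lemma is that of \cite[Section 2]{GKN}.

\begin{lem}\label{Baer lem}For every $2$-subloop $S$, the group $\langle J_a:a\in S\rangle$ is a $2$-group.
\end{lem}
\begin{proof}For $a\in S$, the map $J_a=L_aJL_a^{-1}$ stabilizes $S$. So the generators form a union of conjugacy classes in the group that they generate. For $a,b\in S$, the product $J_bJ_a$ is conjugate to $J_cJ$, where $c=L_a^{-1}(b)\in S$. In the cyclic group $\langle c\rangle$, we have $J_{c^i}(c^{i-1})=c^{i+1}$. It follows that
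\[ J_{c^{i+1}}=J_{c^i}J_{c^{i-1}}J_{c^i},\mbox{ and so }J_{c^i}=(J_cJ)^iJ\mbox{ for all }i\geq0.\]
Thus the order of $J_cJ$ divides that of $c$, which is a power of $2$ by Proposition~\ref{known prop}(e). Now apply Lemma~\ref{group lem}(b).
\end{proof}

Consider the set
\[ \II=\{J_xJ_y: x\neq y\mbox{ and }J_xJ_y=J_yJ_x\}.\]
It consists of involutions in $G$ and is invariant under conjugation by $\widehat{G}$.

\begin{lem}\label{closed lem}If $s$ and $t$ are distinct commuting elements of $\II\cap H$, then $st\in\II$.
\end{lem}
\begin{proof}We first show that if $t\in\II$ fixes $z\in Q$, then $tJ_z=J_{z'}$ for some $z'\in Q$. After conjugating, we may assume that $t=J_xJ$. Then $t$ commutes with $J$, so $t\in H$ by (\ref{fix commute}). Since $t(z)=z$, we deduce from (\ref{equivariance}) that
\[ t=R_ztR_z^{-1}=J_{xz}J_z,\]
and we may take $z'=xz$.

Now $s$ fixes $1$, so $sJ=J_y$ for some $y$. The element $t$ commutes with $s$ and $J$, so it fixes $y$ by (\ref{fix commute}). Then $tsJ=J_z$ for some $z$. The product $J_zJ=ts$ is an involution, so it belongs to $\II$.
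\end{proof}

Let $P$ be a Sylow $2$-subgroup of $\widehat{G}$ such that $P_1$ is a Sylow $2$-subgroup of $\widehat{G}_1$. Then $J\in P_1$, because $J$ is central in $\widehat{G}_1$. Since $|Q|$ is even, we have $P\neq P_1$, and so $J$ is not central in $P$ by (\ref{fix commute}).

\begin{lem}\label{center lem}The center of $P$ contains an involution that lies in $H$.
\end{lem}
\begin{proof}Let $1=Z_0<Z_1<\cdots$ be the upper central series of $P$, and let $k$ be the largest index for which $Z_k$ centralizes $J$. Then $\II\cap Z_k\subset H$ by (\ref{fix commute}). Choose $\gamma\in Z_{k+1}$ not commuting with $J$. The commutator $\gamma J\gamma^{-1}J=J_{\gamma(1)}J$ is a non-trivial element of $Z_k$. It commutes with $J$, so it lies in $\II$.

Let $j\leq k$ be the least index for which there exists $t\in\II\cap Z_j$. Suppose that the centralizer $C$ of $t$ in $P$ is proper. As $P$ is nilpotent, some $\delta\in P\setminus C$ normalizes $C$. Then $s=\delta t\delta^{-1}$ lies in $\II\cap Z_j$, commutes with $t$, and differs from $t$. By Lemma~\ref{closed lem}, the commutator $st$ lies in $\II\cap Z_{j-1}$. This contradicts the choice of $j$, so $t$ is central in $P$.
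\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm Sylow}$(b)]Let $t$ be as in Lemma~\ref{center lem}, and let $U$ be its set of fixed points, which is a proper subloop of $Q$. The centralizer $C$ of $t$ in $\widehat{G}$ stabilizes $U$. It is transitive on $U$, since it contains $M(U)$ by Lemma~\ref{central lem}(b). Moreover, $P$ and $P_1$ are Sylow $2$-subgroups of $C$ and $C_1$, respectively. So the numbers
\[ |U|=[C:C_1]\mbox{ and }|Q|=[\widehat{G}:\widehat{G}_1]\]
have the same $2$-part. By induction, $U$ satisfies $D_{\{2\}}$. It remains to show that every $2$-subloop $S$ of $Q$ is conjugate to a subloop of $U$.

By Lemma~\ref{Baer lem}, and since $\widehat{G}=PG$, there exists $\gamma\in G$ such that
\[ J_{\gamma(a)}=\gamma J_a\gamma^{-1}\in P\mbox{ for all }a\in S.\]
These elements commute with $t$, so $\gamma(S)\subset U$ by (\ref{fix commute}). In particular $\gamma(1)\in U$, and the inner mapping $L_{\gamma(1)}^{-1}\gamma$ sends $S$ into $U$.
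\end{proof}

\section{A loop of order $15$}\label{example sec}

We end with an example that shows where the analogy with groups stops. It is one of the commutative loops studied by Dr\'apal \cite{Drapal}. On $Q=\bZ/3\bZ\times\bZ/5\bZ$, define
\[ (i,u)(j,v)=(i+j,\,c_{ij}(u+v)),\mbox{ where }
c_{ij}=\begin{cases}1&\mbox{if $ij=0$},\\ 2&\mbox{if $i=j\neq0$},\\ -1&\mbox{if $i=-j\neq0$}.\end{cases}\]
To see that this loop is automorphic, let $B$ be the group of all maps
\[ (i,u)\mapsto(i,\alpha u+k_i)\mbox{ with }\alpha\neq0\mbox{ and }k_1+k_2=2k_0.\]
Those with $k_0=0$ satisfy $k_{i+j}=c_{ij}(k_i+k_j)$, so they are automorphisms. Conjugation by $\tau=L_{(1,0)}$ replaces $(k_0,k_1,k_2)$ by $(-k_2,k_0,2k_1)$, so $\tau$ normalizes $B$. The maps $\tau^3$, $L_{(2,0)}\tau$ and $L_{(0,u)}$ lie in $B$, and $L_{(i,u)}=L_{(i,0)}L_{(0,u)}$. Hence $G\leq B\langle\tau\rangle$, and $H\leq B_1\leq\Aut(Q)$.

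The Sylow $3$-subloops of $Q$ are the five sets
\[ \{(0,0),\,(1,u),\,(2,-u)\}\mbox{ for }u\in\bZ/5\bZ.\]
Their number is not congruent to $1$ modulo $3$. They are conjugate by Theorem~\ref{thm Hall}, although the maps $R_x^{-1}L_x$, which imitate conjugation in a group, are all trivial here. So in our theorems, the group $\Inn(Q)$ cannot be replaced by the subgroup generated by these maps.

\end{document}
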